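# Families of bundles with arbitrary holonomy over polycyclic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund constructed a Sullivan model for the universal $\xi$-fibration, with explicit characteristic cochains, for bundles $\xi$ over simply connected complexes and connected holonomy. We construct such a model for arbitrary holonomy and for every finite complex with virtually polycyclic homotopy groups. Disconnected structure groups such as $O(n)$ are allowed. As consequences, the tautological ring of $\xi$ is detected in Lie algebra cohomology, and the Sullivan–Wilkerson arithmeticity theorem extends to these complexes.

## 1. Introduction

Let $\xi\colon X\to BG$ classify a bundle over a connected finite complex. A *$\xi$-fibration* is a fibration with fibre $X$, together with a bundle $\zeta$ on its total space that restricts to $\xi$ on the fibres. The universal one is a diagram
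$$BG\xleftarrow{\ \zeta\ }E\xrightarrow{\ p\ }B\mathrm{aut}(\xi).\tag{1}$$
Here $B\mathrm{aut}(\xi)$ is the component of $\xi$ in the homotopy orbit space $\mathrm{map}(X,BG)/\!\!/\mathrm{aut}(X)$, and $\zeta$ is evaluation [B, §2.3].

### Known results

- Berglund [B, Theorem 3.8] models (1) when $X$ is simply connected, $BG$ is nilpotent, and the holonomy is restricted to a connected monoid.
- Félix–Fuentes–Murillo [FFM] allow nilpotent $X$. They treat nilpotent covers of $B\mathrm{aut}(X)$, without a bundle.
- Berglund–Zeman [BZ] model the whole of $B\mathrm{aut}(X)$ by an arithmetic group acting on a dg Lie algebra. They require $X$ to be simply connected and have no bundle.
- Berglund–Stoll [BS] do this for bundles over simply connected complexes, relative to non-empty simply connected subcomplexes. They require $G$ connected and $H^*(BG;\mathbb Q)$ free. They expect a model for the unrestricted space $B\mathrm{aut}(\xi)$ to exist, but do not construct one.
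- Up to finite index and finite kernel, $\pi_0\mathrm{aut}(X)$ is known to be arithmetic in three cases: $X$ nilpotent [Su, W, Go], $\pi_1X$ finite [Tr, BKK], and $X$ aspherical with virtually polycyclic fundamental group [BGr].

### New results

We make two assumptions.

**(X)** The group $\pi_1X$ is virtually polycyclic, and $\pi_nX$ is a finitely generated abelian group for $n\ge2$.

**(G)** The space $BG$ has finitely generated homotopy groups. It has a finite regular nilpotent cover, with deck group $F$, that admits an $F$-equivariant, degreewise nilpotent dg Lie model $\Pi$ of finite type. Thus the fibrewise rationalization of $BG\to BF$ is $BG_{\mathbb Q}=\langle C^*\Pi\rangle/\!\!/F$, where $\langle-\rangle$ is Sullivan realization.

Condition (X) holds for finite fundamental groups, nilpotent complexes, infra-solvmanifolds, and total spaces of fibrations built from these. Condition (G) holds whenever $\pi_0G$ is finite and all $\pi_nG$ are finitely generated (Remark 3.4).

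In §3 we construct the following data:

- a virtually abelian quotient $Q$ of $\pi_1X$, Zariski dense in an algebraic group $T$ whose identity component is a torus, with a homomorphism $T\to F$;
- a minimal Sullivan algebra $\Lambda=\mathcal B\otimes\wedge V$ of finite type with $T$-action, such that $\Lambda^T$ models $X$, where $\mathcal B$ is an exterior algebra on closed generators of degree 1;
- a Maurer–Cartan element $\tau=\sum p_i(\xi)\otimes q_i$ of $\mathfrak k=(\Lambda\hat\otimes\Pi)^T$ that represents $\xi$, where $q_i$ is a basis of $\Pi$ with dual cochains $p_i\in C^*\Pi$.

If $X$ is nilpotent and $F=1$, then $Q=T=1$, $\mathcal B=\mathbb Q$, and $\Lambda$ is the usual minimal model. Let
$$\mathfrak l=\big(\mathrm{Der}^T_{\mathcal B}\Lambda\ltimes\mathfrak k\big)^\tau$$
be the semidirect product, with differential $\partial$ twisted by $\tau$. Define $\mathfrak g\subset\mathfrak l$ by
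$$\mathfrak g_i=\mathfrak l_i\quad(i>0),\qquad \mathfrak g_0=\mathfrak u,\qquad \mathfrak g_i=0\quad(i<0),$$
where $\mathfrak u$ is the largest ideal of the Lie algebra of cycles $Z_0\mathfrak l$ that acts nilpotently on each $V^n$.

Let $C^*\mathfrak g$ be the continuous Chevalley–Eilenberg algebra. Write the universal Maurer–Cartan element of $C^*\mathfrak g\hat\otimes\mathfrak g$ as $(\omega,P)$, with derivation component $\omega$ and $\mathfrak k$-component $P=\sum P_i\otimes q_i$. Its Maurer–Cartan equation says that $C^*(\mathfrak g;\Lambda)=(C^*\mathfrak g\otimes\Lambda,\,d+\omega)$ is a cdga and that
$$\chi\colon C^*\Pi\to C^*(\mathfrak g;\Lambda),\qquad \chi(p_i)=p_i(\xi)+P_i,$$
is a cdga map.

We write $\Omega(-)$ for polynomial forms, and put $\Omega(\Gamma;D)=(\Omega(E\Gamma)\otimes D)^\Gamma$.

**Theorem A.** *Assume (X) and (G). After changing $\tau$ within its gauge class, there is a reductive group $\mathbf R\le\mathrm{Aut}(\Lambda)\times F$ that preserves $\mathcal B$, fixes $\tau$, and contains $T$ as a normal subgroup. There is also a group $\tilde\Gamma$ with $Q\lhd\tilde\Gamma\le\mathbf R(\mathbb Q)$. With $\Gamma=\tilde\Gamma/Q$, the following hold.*

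1. *The map $\Gamma\to(\mathbf R/T)(\mathbb Q)$ has arithmetic image and finitely generated virtually abelian kernel. It is injective if $X$ has a finite nilpotent cover.*
2. *There is a surjection $\pi_0\mathrm{aut}(\xi)\to\Gamma$ and a map $B\mathrm{aut}(\xi)\to\langle C^*\mathfrak g\rangle/\!\!/\Gamma$ over $B\Gamma$. On fibres, this map is a rational homology equivalence and rationalizes the higher homotopy groups. On fundamental groups of fibres, it has finite kernel and its image is arithmetic in $\exp H_0(\mathfrak g)$.*
3. *The diagram of polynomial forms on (1) is quasi-isomorphic to*
$$(C^*\Pi)^F\xrightarrow{\ \chi\ }\Omega\big(\Gamma;C^*(\mathfrak g;\Lambda^T)\big)\longleftarrow\Omega(\Gamma;C^*\mathfrak g).$$
4. *There are compatible isomorphisms of graded rings*
$$H^*(B\mathrm{aut}(\xi);\mathbb Q)\cong H^*\big(\Gamma;H^*_{CE}(\mathfrak g)\big),\qquad H^*(E;\mathbb Q)\cong H^*\big(\Gamma;H^*_{CE}(\mathfrak g;\Lambda^T)\big).$$
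*For $c\in H^*(BG;\mathbb Q)$, the class $c(\zeta)$ corresponds to $[\chi(c)]$ in the summand $H^0(\Gamma;-)$.*

Now let $X$ be an oriented Poincaré complex of dimension $n$, and let the subscript $+$ denote orientation-preserving equivalences. The *tautological ring* $R^*(\xi)\subset H^*(B\mathrm{aut}_+(\xi);\mathbb Q)$ is generated by the classes $\kappa_c=p_!c(\zeta)$. In §8 we define an explicit map $\int\colon H^*_{CE}(\mathfrak g;\Lambda^T)\to H_{CE}^{*-n}(\mathfrak g)$.

**Corollary B.** *The ring $R^*(\xi)$ is isomorphic to the subring of $H^*_{CE}(\mathfrak g)$ generated by the classes $\int\chi(c)$. The product map*
$$H^*(\Gamma_+;\mathbb Q)\otimes R^*(\xi)\to H^*(B\mathrm{aut}_+(\xi);\mathbb Q)$$
*is injective. For simply connected $X$ and connected $G$, the ring $R^*(\xi)$ depends only on the rational homotopy type of the map $\xi$.*

**Corollary C.** *Under (X) and (G), a finite-index subgroup of $\pi_0\mathrm{aut}(\xi)$ maps with finite kernel onto an arithmetic group. In particular, this holds for $\pi_0\mathrm{aut}(X)$.*

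**Comparison.** For simply connected $X$ and $F=1$, Berglund's Lie algebra $\mathfrak h^\xi$, with $\mathfrak h=\mathrm{Der}\Lambda\langle1\rangle$, is a subalgebra of $\mathfrak g$, and our formulas restrict to his. For connected holonomy he needs only finite $\mathbb Q$-type of $BG$; we use finite generation for arithmeticity. For simply connected $X$ and trivial $G$ we recover the main theorem of [BZ]. To my knowledge, Theorem A with a bundle and Corollary B are new even for simply connected $X$. Automorphisms relative to a subcomplex, the subject of [BS], are not treated here.

**Sharpness.** Neither half of (X) can be dropped from Corollary C. For a wedge of $k\ge4$ circles, the group is $\mathrm{Out}(F_k)$, which is virtually torsion-free and not linear [FP]. For $S^1\vee S^2\vee S^3$, it is not finitely generated [FK].

**Example.** Let $K$ be a real quadratic field and $\varepsilon\in\mathcal O_K^\times$ a unit of infinite order. Let $X$ be the mapping torus of a self-equivalence of $(S^3)^{2g}$ that acts by $\varepsilon$ on $\pi_3=\mathcal O_K^g$, and take $G=1$. No finite cover of $X$ is nilpotent. Here $Q=\varepsilon^{\mathbb Z}$ and $\Lambda=\wedge(t)\otimes\wedge V$, with $d=0$ and $V=(K^g)^*$ in degree 3. There are no equivariant $\mathcal B$-linear derivations of positive degree, and $Z_0\mathfrak l=\mathfrak{gl}_g(K)$. So $\mathfrak g=0$, and $B\mathrm{aut}(X)$ has the rational cohomology of a group commensurable with $SL_g(\mathcal O_K)$.

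**Sources of ideas.** The twisted semidirect product and the formula for $\chi$ are Berglund's. The use of Levi subgroups is due to Sullivan and Berglund–Zeman. Torus-equivariant models of polycyclic groups appear in [Ba, Ka]. Separating the automorphisms that are trivial on a virtually abelian quotient follows [BGr]. The Postnikov induction follows [Su, W, DDK]. Fibre integration on cochains was studied by Prigge [Pr].

## 2. Conventions and quoted results

The ground field is $\mathbb Q$. Lie algebras are graded homologically. We put $\Omega_n=\Omega(\Delta^n)$ and $\langle M\rangle=\mathrm{Hom}(M,\Omega_\bullet)$. Representations of algebraic groups are unions of finite-dimensional algebraic ones. Reductive groups may be disconnected; their representations are semisimple. We use the following standard results.

**(R1)** [Su, BGu] Let $M$ be a Sullivan algebra, generated in positive degrees, whose minimal model has finite type. Then $\langle M\rangle$ is rational and nilpotent, and $M\to\Omega\langle M\rangle$ is a quasi-isomorphism. Its homotopy groups (for $\pi_1$, the Malcev Lie algebra) are naturally dual to the cohomology of the indecomposables. Relative Sullivan algebras realize to Kan fibrations.

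**(R2)** [Hi] Let $\mathfrak n$ be a nilpotent dg Lie algebra. The contractible simplicial group $\exp(\Omega_\bullet\otimes\mathfrak n)_0$ acts on $\mathrm{MC}_\bullet(\mathfrak n)=\mathrm{MC}(\Omega_\bullet\otimes\mathfrak n)$, and the orbit of a vertex is its component. Radial parallel transport gives the required gauge transformations naturally in $\mathfrak n$. So the statement also holds for pronilpotent $\mathfrak n$, with completed tensor products.

**(R3)** [Mo] A linear algebraic group is the semidirect product of its unipotent radical and a reductive Levi subgroup. Every reductive subgroup is conjugate into that Levi subgroup by a rational point of the radical. By lifting one stage at a time, the same holds for limits of towers of surjections with unipotent kernels.

**(R4)** [Se; BZ, §2.2] Arithmetic groups are finitely generated. Their images under surjections of algebraic groups are arithmetic, as are their intersections with algebraic subgroups. The arithmetic subgroups of a unipotent group are its finitely generated Zariski dense subgroups.

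We also use that the rational points of a connected linear algebraic group are Zariski dense.

## 3. A minimal model for $X$

### The groups $Q$ and $T$

Put $\pi=\pi_1X$ and $m=\max(1,\dim X)$. Let $w\colon\pi\to F$ be induced by $\xi$. Choose a finite series of normal subgroups of $\pi$ with finite or abelian factors. Tensor the abelian factors, and the groups $\pi_nX$ for $2\le n\le m$, with $\mathbb Q$. Let $\Sigma$ be the finite set of composition factors of the resulting $\mathbb Q\pi$-modules. By Schreier's refinement theorem, $\Sigma$ does not depend on the series.

Let $N$ and $Q$ be the kernel and image of
$$\pi\to\prod_{S\in\Sigma}GL(S)\times F,$$
and let $T$ be the Zariski closure of $Q$. Self-equivalences of $\xi$ permute $\Sigma$ and preserve $N$.

The group $T$ is virtually solvable and has a faithful semisimple representation. Hence $T^0$ is a torus. If $X$ has a finite nilpotent cover, a finite-index normal subgroup of $\pi$ acts on each $S$ both semisimply and unipotently. In that case $Q=T$ is finite.

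**Lemma 3.1.** *The torsion elements of $N$ form a finite subgroup with nilpotent quotient.*

*Proof.* As $N$ is finitely generated, it suffices to show that it is finite-by-nilpotent. It has a normal series each of whose factors is finite, or free abelian and central. We induct on the length. Let $A$ be the bottom term, and choose $H\lhd N$ with $H/A$ finite and $N/H$ nilpotent. If $A$ is finite, we are done.

Otherwise $H$ is central-by-finite, so $[H,H]$ is finite by Schur's theorem. The torsion elements of $H$ therefore form a finite characteristic subgroup $H_t$. The torsion-free abelian group $H/H_t$ contains $A$ with finite index, so $N$ centralizes it. Hence $N/H_t$ is nilpotent. ∎

### A canonical tower

Pass from the Postnikov section $P_nX$ down to $P_{n-1}X$, or to $BQ$ if $n=1$, by repeating the following step. Let $N'$ be the $n$-th homotopy group of the current stage; if $n=1$, take the kernel of its map to $Q$. If $N'$ has torsion, kill its torsion subgroup. Otherwise, kill those central elements that lie in the socle of the $\mathbb Q\pi$-module $\mathrm{centre}(N')\otimes\mathbb Q$.

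This gives a tower
$$X\to\cdots\to X_j\to X_{j-1}\to\cdots\to X_0=BQ$$
with fibres $K(A_j,n_j)$. Each $A_j$ is either finite or a lattice in a semisimple $\mathbb Q\pi$-module $W_j$. We put $W_j=0$ if $A_j$ is finite. Each $X_j$ has a CW model with finite skeleta.

By obstruction theory, the space of maps from $X_{j-1}$ to an $n_j$-truncated space is the space of those maps from $X_j$ that kill $A_j$. The subgroup $A_j$ is canonically defined. So $X_j\to X_{j-1}$ is functorial for equivalences of $X_j$ over $BQ$.

**Lemma 3.2.** *Each $W_j$ is the restriction of a representation of $T$.*

*Proof.* For $n_j\le m$ this holds by definition. For $n>m$ we have $\pi_nX\cong H_{n+1}(P_{n-1}\tilde X;\mathbb Z)$, because the universal cover $\tilde X$ has no homology above degree $m$. By the Serre spectral sequence, each composition factor of $\pi_nX\otimes\mathbb Q$ occurs in a tensor product of earlier $W_j$. By density, $\pi$-subquotients of representations of $T$ are representations of $T$. The claim follows by induction. ∎

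### Realization

Put $Q_0=Q\cap T^0$ and $\mathfrak a=Q_0\otimes\mathbb Q$. The finite group $T/T^0=Q/Q_0$ acts on $\mathfrak a$ by conjugation. Let $\mathcal B=\wedge\mathfrak a^*$, generated in degree 1, with zero differential.

Since $H^1(Q;\mathfrak a)=\mathrm{Hom}(Q_0,\mathfrak a)^Q$, the canonical map $Q_0\to\mathfrak a$ extends to a cocycle $\beta\colon Q\to\mathfrak a$, unique up to coboundary. Let $Q$ act affinely on $\mathfrak a$ by $a\mapsto qa+\beta(q)$. It then acts on the polynomial de Rham algebra $\tilde{\mathcal B}=\mathcal O(\mathfrak a)\otimes\mathcal B$.

A *$T$-algebra* is a cdga $M$ in representations of $T$ with an equivariant map $\mathcal B\to M$. Put
$$\tilde M=\tilde{\mathcal B}\otimes_{\mathcal B}M,\qquad \bar M=\mathbb Q\otimes_{\mathcal B}M,\qquad [M]=\langle\tilde M\rangle .$$
The $Q$-space $[M]$ is a covering of $\langle M\rangle$, on which $\mathfrak a$ acts by translations. If $Q$ is finite, $[M]=\langle M\rangle$.

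Call $M$ *admissible* if it is a relative Sullivan algebra over $\mathcal B$ and $\bar M$ satisfies the hypotheses of (R1). An *elementary extension* of a $T$-algebra freely adjoins a finite-dimensional representation $W^*$ in one positive degree, with differential an equivariant map from $W^*$ to the cocycles.

**Lemma 3.3.** *Let $M$ be admissible.*

*(a) The map $\langle\bar M\rangle\to[M]$ is an equivalence. For every finite-dimensional representation $W$ of $T$, the map $(M\otimes W)^T\to\Omega([M]/\!\!/Q;W)$ is a quasi-isomorphism.*

*(b) If $M'$ is obtained from $\mathcal B$ by a sequence of elementary extensions, then*
$$\mathrm{Hom}^T_{\mathcal B}(M',\Omega_\bullet\otimes M)\to\mathrm{map}_{BQ}([M]/\!\!/Q,[M']/\!\!/Q)$$
*is an equivalence.*

*Proof.* (a) The space $\langle\bar M\rangle$ is the fibre of the fibration $[M]\to[\mathcal B]$, whose base is contractible. Also $\tilde M\to\bar M$ is a quasi-isomorphism. By (R1), so is $\tilde M\to\Omega[M]$. Thus $H^*([M]/\!\!/Q;W)$ is the hypercohomology of $Q$ with coefficients in $\tilde M\otimes W$.

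It remains to show that, for every representation $W'$ of $T$, the cohomology $H^*(Q;\mathcal O(\mathfrak a)\otimes W')$ is $W'^T$, concentrated in degree 0. By transfer we may replace $(Q,T)$ by $(Q_0,T^0)$, and we may assume that $W'$ is simple.

If $W'$ is non-trivial, some $q-1$ with $q\in Q_0$ is invertible on $W'$. Since $q$ is locally unipotent on $\mathcal O(\mathfrak a)$, the operator $q-1$ is invertible on the tensor product. So the cohomology vanishes. If $W'$ is trivial, the Künneth formula reduces the claim to $\mathbb Z$ acting on $\mathbb Q[t]$. There the difference operator is onto, with kernel $\mathbb Q$.

(b) Model the target by $\mathrm{map}([M]\times EQ,[M'])^Q$. An elementary extension in degree $n$ is a pushout of
$$\mathcal B\otimes\wedge(dW^*)\to\mathcal B\otimes\wedge(W^*\oplus dW^*).$$
Both sides turn this map into a fibration with contractible total space, and turn pushouts into pullbacks. For $M'=\mathcal B\otimes\wedge(dW^*)$, discard the contractible factor $[\mathcal B]$ of $[M']$. The comparison is then a map of simplicial vector spaces, and on $\pi_i$ it is the isomorphism (a) in degree $n+1-i$. Now induct and pass to the limit. ∎

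### The model

We construct inductively $T$-algebras $\Lambda_j$ and maps $X_j\to[\Lambda_j]/\!\!/Q$ that are rational homology equivalences on the fibres over $BQ$. Start with $\Lambda_0=\mathcal B$. If $A_j$ is finite, put $\Lambda_j=\Lambda_{j-1}$. Otherwise the rationalized twisted $k$-invariant lies in
$$H^{n_j+1}(X_{j-1};W_j)\cong H^{n_j+1}\big((\Lambda_{j-1}\otimes W_j)^T\big).$$
A representing cocycle defines an elementary extension $\Lambda_j=\Lambda_{j-1}\otimes\wedge W_j^*$. Its realization is the $K(W_j,n_j)$-fibration with this $k$-invariant. So there is a map from $X_j$ that induces $A_j\to W_j$ on fibres. The Serre spectral sequence completes the induction.

Put $\Lambda=\bigcup\Lambda_j=\mathcal B\otimes\wedge V$ and $X_{\mathbb Q}=[\Lambda]/\!\!/Q$. The differential of $\Lambda$ is decomposable for degree reasons. The map $X\to X_{\mathbb Q}$ is the fibrewise $H\mathbb Q$-localization over $BQ$. In particular, $(\Lambda\otimes W)^T$ computes $H^*(X;W)$.

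The recipes above, applied to $X_{\mathbb Q}$, give the same $\Sigma$, the same $Q$, and the tower $[\Lambda_j]/\!\!/Q$. Indeed, centres of finitely generated torsion-free nilpotent groups commute with Malcev completion. Moreover $\pi$ and $\pi_1X_{\mathbb Q}$ have the same invariant subspaces, because $\pi_1[\Lambda]$ acts unipotently and each of its elements has a power in the image of $N$. Consequently:

> (∗) Every $T$-equivariant automorphism of $\Lambda$ that fixes $\mathcal B$ preserves each $\Lambda_j$.

This is because its linear part is dual to its action on homotopy groups.

The map $\xi$ extends to $\xi_{\mathbb Q}\colon X_{\mathbb Q}\to BG_{\mathbb Q}$. Nilpotence of $\Pi$ shows that $\mathcal B\otimes C^*\Pi$ is a sequence of elementary extensions. Lemma 3.3(b) gives
$$\mathrm{MC}_\bullet(\mathfrak k)\simeq\mathrm{map}_{BF}(X_{\mathbb Q},BG_{\mathbb Q}).\tag{2}$$
We choose $\tau$ in the component of $\xi_{\mathbb Q}$.

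**Remark 3.4.** Suppose $F=\pi_1BG$ is finite and the homotopy groups of $BG$ are finitely generated. The same induction, with $Q=T=F$, gives an $F$-equivariant simply connected minimal model of the universal cover. Quillen's Lie construction on its dual is a model $\Pi$ as required in (G).

## 4. The algebraic family

### Groups

Regard $T$ as a subgroup of the pro-algebraic group $\mathrm{Aut}(\Lambda)\times F$. Let $\mathcal N$ consist of the rational points of this group that normalize $Q$, preserve $\mathcal B$, and act on $\mathcal B$ as prescribed by their conjugation action on $Q_0$. Define two stabilizers:

- $\mathcal G$ is the stabilizer of $\tau$ in the abstract group $\exp(\mathfrak k_0)\rtimes\mathcal N$;
- $\mathbf S$ is the stabilizer of $\tau$ in the pro-algebraic group $\exp(\mathfrak k_0)\rtimes\mathrm{Aut}^T_{\mathcal B}(\Lambda)$.

The Lie algebra of $\mathbf S$ is $Z_0\mathfrak l$. Put
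$$\mathcal A=\{(\gamma,f)\in\mathrm{Aut}(Q)\times F:\ w\gamma=fwf^{-1}\}.$$
Then $\mathbf S(\mathbb Q)$ is the kernel of the natural map $\mathcal G\to\mathcal A$.

For $n>m$ we have $H^n(\bar\Lambda)=0$, so $d$ embeds $V^n$ in $H^{n+1}(\wedge V^{<n})$. By induction on $n$, an automorphism that is unipotent on $V^{\le m}$ is unipotent in every degree. Hence the kernel of $\mathbf S\to GL(V^{\le m})$ is pro-unipotent. The unipotent radical $\mathbf U$ of $\mathbf S$ is thus the kernel of the action on the composition factors of $V^{\le m}$, and its Lie algebra is $\mathfrak u$.

For a derivation $\theta$ of degree 1, the linear part of $[d,\theta]$ strictly lowers the filtration of $V$ defined by the $\Lambda_j$. So the ideal $\partial\mathfrak l_1$ acts nilpotently, and
$$\partial\mathfrak l_1\subset\mathfrak u.\tag{3}$$
In particular, $\mathfrak g$ is a dg Lie subalgebra of $\mathfrak l$.

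**Lemma 4.1.** *After a gauge change of $\tau$, there is a reductive group $\mathbf R\le\mathrm{Aut}(\Lambda)\times F$ that preserves $\mathcal B$, fixes $\tau$, and has $T\lhd\mathbf R$, with the following properties. Put $\mathbf L=\mathbf R\cap\mathbf S$, $L=\mathbf L(\mathbb Q)$ and $\mathcal R=\mathbf R(\mathbb Q)\cap\mathcal G$.*

*(a) $\mathbf S=\mathbf U\rtimes\mathbf L$ and $\mathcal G=\mathbf U(\mathbb Q)\rtimes\mathcal R$.*

*(b) $QL$ has finite index in $\mathcal R$, and $T\mathbf L$ has finite index in $\mathbf R$.*

*(c) $\beta$ extends to a cocycle $\beta\colon\mathcal R\to\mathfrak a$.*

*Proof.* The group $\mathcal G$ permutes the finitely many weights of $T^0$ on its faithful representation $V^{\le m}$. So a finite-index subgroup of $\mathcal G$ acts trivially on $Q_0$ and on $Q/Q_0$, and maps trivially to $F$. Automorphisms of $Q$ that are trivial on $Q_0$ and $Q/Q_0$, modulo conjugation by $Q_0$, form the finite group $H^1(Q/Q_0;Q_0)$. Hence $Q_0\mathbf S(\mathbb Q)$ has finite index in $\mathcal G$.

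It follows that $\mathbf G=\mathcal G\cdot T^0\mathbf S$ is a finite union of cosets of $T^0\mathbf S$. It is a pro-algebraic group with unipotent radical $\mathbf U$. Let $\mathbf R$ be a Levi subgroup. By (R3), it contains the normal reductive subgroup $T$. This gives (a) and (b).

Let $\mathbf R'$ be the projection of $\mathbf R$ to $\mathrm{Aut}(\Lambda)\times F$. Both $\mathbf R$ and $\mathbf R'$ are Levi subgroups of $\exp(\mathfrak k_0)\rtimes\mathbf R'$. They are therefore conjugate by an element of $\exp(\mathfrak k_0)$, which centralizes $T$. Applying this element to $\tau$, we may assume $\mathbf R=\mathbf R'$.

For (c), put $\mathcal R_0=\mathcal R\cap\mathbf R^0$. The normal torus $T^0$ is central in $\mathbf R^0$, so it meets the derived group of $\mathbf R^0$ in a finite group. Hence $Q_0\to\mathcal R_0^{\mathrm{ab}}$ has finite kernel, and
$$\mathrm{Hom}(\mathcal R_0,\mathfrak a)\to\mathrm{Hom}(Q_0,\mathfrak a)$$
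is onto. It remains onto on invariants under the finite group $\mathcal R/\mathcal R_0$. The canonical map $Q_0\to\mathfrak a$ is invariant, so it extends to a class in $H^1(\mathcal R;\mathfrak a)=\mathrm{Hom}(\mathcal R_0,\mathfrak a)^{\mathcal R}$. This class restricts to $[\beta]$ on $Q$. Adjust a representative by a coboundary. ∎

### The family

**Lemma 4.2.** *The algebra $C^*\mathfrak g$ satisfies the hypotheses of (R1), and $C^*(\mathfrak g;\Lambda)$ is admissible. Both are representations of $\mathbf R$.*

*Proof.* Restrict derivations to the generators of degree $\le r+1$, and divide $\Pi$ by its ideal $Z_r\Pi\oplus\Pi_{>r}$. This writes $\mathfrak g$ as the limit of an $\mathbf R$-invariant tower of finite-dimensional quotients. They are nilpotent, because they are non-negatively graded and $\mathbf U$ acts unipotently on them. So $C^*\mathfrak g$ is a Sullivan algebra, and the actions of $\mathbf R$ are algebraic.

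The elementary extensions that build $\Lambda$ and $C^*\Pi$ give a complete filtration of the complex $\mathfrak l$. Its quotients are shifts of complexes $(\Lambda\otimes W)^T$, and only finitely many shifts lie below any given bound. As $H^*(X;W)$ is finite-dimensional and vanishes above degree $m$, each $H_i(\mathfrak l)$ is finite-dimensional. Hence so is each $H_i(\mathfrak g)$. This gives the finite-type conditions.

By (∗), $\mathfrak u$ preserves each $\Lambda_j$, and it acts nilpotently on $W_j^*$. Derivations of positive degree send $W_j^*$ into $\Lambda_{j-1}$. Choosing flags in the $W_j^*$ that are strictly lowered by $\mathfrak u$ exhibits $C^*(\mathfrak g;\Lambda)$ as a relative Sullivan algebra over $C^*\mathfrak g\otimes\mathcal B$. ∎

From now on put $M=C^*(\mathfrak g;\Lambda)$. The extended cocycle $\beta$ lets $\mathcal R$ act on $[M]$, extending the action of $Q$. The group $T$ acts trivially on $\mathfrak g$, and $\chi$ is $\mathbf R$-equivariant. So we obtain a diagram
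$$BG_{\mathbb Q}\xleftarrow{\ \chi\ }[M]/\!\!/\mathcal R\longrightarrow\langle C^*\mathfrak g\rangle/\!\!/(\mathcal R/Q).\tag{4}$$
Its fibre is $[\Lambda]/\!\!/Q=X_{\mathbb Q}$, on which $\chi$ restricts to $\tau$. Thus (4) is a $\xi_{\mathbb Q}$-fibration.

## 5. The algebraic family is universal

Put $\mathcal M=B\mathrm{aut}(\xi)$, $\mathcal M_{\mathbb Q}=B\mathrm{aut}(\xi_{\mathbb Q})$ and $\mathcal D=B\mathrm{aut}_{BF}(BQ)$. The factorization $X\to X_{\mathbb Q}\to BQ\to BF$ is natural in equivalences of $\xi$. It gives maps
$$\mathcal M\to\mathcal M_{\mathbb Q}\to\mathcal D,$$
covered by maps of universal families. Let $\mathcal F$ and $\mathcal F_{\mathbb Q}$ be the base components of the homotopy fibres over $\mathcal D$. Thus $\mathcal F$ is the component of $\xi$ in $\mathrm{map}_{BF}(X,BG)/\!\!/\mathrm{aut}_{BQ}(X)$, and similarly for $\mathcal F_{\mathbb Q}$.

Define the algebraic group
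$$\mathbf H=\mathbf S/\exp(\partial\mathfrak l_1)=\bar{\mathbf U}\rtimes\mathbf L,\qquad \bar U=\bar{\mathbf U}(\mathbb Q)=\exp H_0(\mathfrak g).$$

**Proposition 5.1.** *Let $L$ act on $[M]$ without translations, that is, trivially on $\tilde{\mathcal B}$. The family $[M]/\!\!/(L\times Q)\to\langle C^*\mathfrak g\rangle/\!\!/L$, with bundle $\chi$, is classified by an equivalence $\langle C^*\mathfrak g\rangle/\!\!/L\to\mathcal F_{\mathbb Q}$. In particular, $\pi_1\mathcal F_{\mathbb Q}=\mathbf H(\mathbb Q)$.*

*Proof.* **Step 1: automorphisms.** Let $\hat{\mathcal C}_n$ be the group of $T$-equivariant graded algebra automorphisms of $\Omega_n\otimes\Lambda$ that fix $\Omega_n\otimes\mathcal B$. Let $\mathcal C_n$ be the subgroup of those commuting with $d$.

Consider an $n$-simplex $\phi$ of $\mathrm{Hom}^T_{\mathcal B}(\Lambda,\Omega_\bullet\otimes\Lambda)$, with linear part $\ell\in\Omega_n^0\otimes\mathrm{End}(V^k)$. The $\Omega_n^1\otimes V^k$ component of $d\phi=\phi d$ reads $d\ell=\ell\nu$. Here $\nu$ is a matrix of 1-forms, obtained by contracting the quadratic part of $d$ with the component $V^1\to\Omega_n^1$ of $\phi$. It is strictly triangular. Hence
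$$d\det\ell=\det\ell\cdot\mathrm{tr}\,\nu=0.$$
If one vertex of $\phi$ induces an equivalence, then every $\det\ell$ is a non-zero constant. Filtering by form degree and word length then shows that $\phi\in\mathcal C_n$.

By Lemma 3.3(b), $\mathcal C_\bullet\simeq\mathrm{aut}_{BQ}(X_{\mathbb Q})$. With (2), this identifies $\mathcal F_{\mathbb Q}$ with the component of $\tau$ in $\mathrm{MC}_\bullet(\mathfrak k)/\!\!/\mathcal C_\bullet$. The universal family is $(\mathrm{MC}_\bullet(\mathfrak k)\times[\Lambda])/\!\!/(\mathcal C_\bullet\times Q)$, and its bundle is given by evaluation.

**Step 2: the stabilizer.** Put
$$\mathcal K_\bullet=\exp(\Omega_\bullet\hat\otimes\mathfrak k)_0,\qquad \mathcal P_\bullet=\exp(\Omega_\bullet\hat\otimes\mathfrak g)_0,\qquad \mathcal U_\bullet=\exp Z_0(\Omega_\bullet\hat\otimes\mathfrak g).$$
The group $\hat{\mathcal C}_n\ltimes\mathcal K_n$ acts by conjugation on expressions $d+\tau+\alpha$, with $\alpha\in(\Omega_n\hat\otimes\mathfrak l)_{-1}$. Each of its elements is uniquely of the form $s_0e^y$, with $s_0$ of form degree zero and $y\in(\Omega_n^{>0}\hat\otimes\mathfrak l)_0$.

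Since $\mathfrak g$ and $\mathfrak l$ agree in positive degrees, $\mathcal P_n$ is the subgroup defined by $s_0\in\mathbf U(\Omega_n^0)$. It acts on $\alpha$ by the gauge action, and the stabilizer of $\alpha=0$ in $\mathcal P_n$ is $\mathcal U_n$.

Let $\mathcal S_n$ be the full stabilizer of $d+\tau$. Equivalently, it is the stabilizer of $\tau$ in $\mathcal C_n\ltimes\mathcal K_n$. We claim that
$$\mathcal S_\bullet=\mathcal U_\bullet\rtimes L.\tag{5}$$
Let $s_0e^y\in\mathcal S_n$. In form degree 0, the stabilizer equation says that $s_0\in\mathbf S(\Omega_n^0)$. In form degree 1, it says that $s_0^{-1}ds_0=\pm\partial y_1$, where $y_1$ is the 1-form part of $y$ and $d$ is the differential of $\Omega_n$. By (3), the induced morphism $\mathbb A^n\to\mathbf S/\mathbf U=\mathbf L$ has zero derivative, so it is constant. Hence $s_0e^y\in\mathcal P_nL$, which proves (5).

**Step 3: the equivalence.** Write elements of $\hat{\mathcal C}_\bullet\ltimes\mathcal K_\bullet$ as $\phi k$. The square
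$$\begin{array}{ccc}\mathcal S_\bullet&\longrightarrow&\mathcal K_\bullet\\ \downarrow&&\downarrow\\ \mathcal C_\bullet&\longrightarrow&\mathrm{MC}_\bullet(\mathfrak k)\end{array}$$
is a pullback, where the maps to $\mathrm{MC}_\bullet(\mathfrak k)$ are $k\mapsto k\cdot\tau$ and $\phi\mapsto\phi^{-1}\tau$. By (R2), the right-hand map is a fibration with contractible source. So $\mathcal S_\bullet$ is the homotopy fibre of the orbit map of $\mathcal C_\bullet$, which is the loop space of $\mathcal F_{\mathbb Q}$.

The group $\mathcal S_\bullet$ acts from the right on the coset spaces $\mathcal K_\bullet=\hat{\mathcal C}_\bullet\backslash(\hat{\mathcal C}_\bullet\ltimes\mathcal K_\bullet)$ and $\mathcal P_\bullet=L\backslash(\mathcal P_\bullet L)$. The map $\mathcal P_\bullet\to\mathcal K_\bullet$, $\phi k\mapsto k$, is an equivariant map of contractible spaces. Therefore $\phi k\mapsto k\cdot\tau$ induces an equivalence
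$$\mathcal P_\bullet/\!\!/\mathcal S_\bullet\to\mathcal F_{\mathbb Q}.$$
By (R2), $\mathcal P_\bullet/\mathcal U_\bullet=\mathrm{MC}_\bullet(\mathfrak g)=\langle C^*\mathfrak g\rangle$. By (5), the source is thus $\langle C^*\mathfrak g\rangle/\!\!/L$. Its fundamental group is $\pi_0\mathcal S_\bullet=\mathbf H(\mathbb Q)$.

**Step 4: the family.** For $\phi k\in\mathcal P_n$, let $(\alpha',\alpha'')\in\mathrm{MC}_n(\mathfrak g)$ be its image, split into derivation and $\mathfrak k$ components. Then
$$d+\alpha'=\phi d\phi^{-1},\qquad \tau+\alpha''=\phi(k\cdot\tau).$$
An $n$-simplex of $[M]$ over $(\alpha',\alpha'')$ is an $\Omega_n$-cdga map $(\Omega_n\otimes\tilde\Lambda,d+\alpha')\to\Omega_n$. Hence $(\phi k,x)\mapsto((\alpha',\alpha''),x\circ\phi^{-1})$ is an $(L\times Q)$-equivariant isomorphism
$$\mathcal P_\bullet\times_{\mathcal U_\bullet}[\Lambda]\cong[M].$$
The map induced by $\chi$ sends this simplex to $(x\circ\phi^{-1})(\tau+\alpha'')=x(k\cdot\tau)$. This is evaluation. So the pullback of the universal family is the stated one. ∎

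**Theorem 5.2.** *The map $\Phi\colon\langle C^*\mathfrak g\rangle/\!\!/(\mathcal R/Q)\to\mathcal M_{\mathbb Q}$ that classifies (4) is an equivalence. The resulting homomorphism*
$$\mathbf H(\mathbb Q)=\pi_1\mathcal F_{\mathbb Q}\to\pi_1\mathcal M_{\mathbb Q}=\bar U\rtimes(\mathcal R/Q)$$
*is the identity on $\bar U$ and induces the natural map $L\to\mathcal R/Q$. The boundary map embeds $\pi_2\mathcal D$ in $\mathbf H(\mathbb Q)$ as a central subgroup that projects isomorphically onto $Q\cap L$.*

*Proof.* We show that $\Phi$ is an equivalence on the base components of the fibres over $\mathcal D$, and that its source and target have the same image in $\pi_1\mathcal D$. Together these imply that $\Phi$ is an equivalence.

**Fibres.** The monoid $\mathrm{aut}_{BF}(BQ)$ is presented by the crossed module $Q\to\mathcal A$. The map from the source of $\Phi$ to $\mathcal D$ factors through the map $B(\mathcal R/Q)\to\mathcal D$ induced by $\mathcal R\to\mathcal A$. That map has the same homotopy fibre as $B\mathcal R\to B\mathcal A$, with base component $BL$. In particular, the boundary map identifies $\pi_2\mathcal D$ with $Q\cap L$.

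On base components of fibres, $\Phi$ therefore classifies $[M]/\!\!/(L\times Q)\to\langle C^*\mathfrak g\rangle/\!\!/L$, where $L$ now acts as a subgroup of $\mathcal R$. This differs from the action in Proposition 5.1 by translation through the homomorphism $\beta|_L\colon L\to\mathfrak a^Q$.

Translations by $\mathfrak a^Q$ commute with $L\times Q$ and do not affect $\chi$. So the equivalence of Proposition 5.1 extends to a map
$$(\langle C^*\mathfrak g\rangle/\!\!/L)\times B\mathfrak a^Q\to\mathcal F_{\mathbb Q},$$
and our map is its restriction to the graph of $\beta|_L$. Let $t\colon\mathfrak a^Q\to\mathbf H(\mathbb Q)$ be induced by the second factor. Its image is central and divisible. So its projection to $L$ lies in the connected centre of $\mathbf L^0$, a torus. The rational points of a torus embed in a power of the multiplicative group of a number field, and so contain no non-trivial divisible subgroup. Hence $t$ takes values in $\bar U$.

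Our map thus agrees with that of Proposition 5.1 on $\langle C^*\mathfrak g\rangle$, and induces the identity on the quotient $L$ of $\pi_1$. It is an equivalence. This also gives the last two assertions of the theorem.

**Images in $\pi_1\mathcal D$.** Let $h$ be a self-equivalence of $\xi_{\mathbb Q}$ that induces the class of $(\gamma,f)\in\mathcal A$. Since $\gamma$ permutes $\Sigma$, it is conjugation by an element of $GL(\bigoplus_{S\in\Sigma}S)\times F$. So it extends to $T$.

Let $\Lambda^\gamma$ be $\Lambda$ with both its $T$-action and its $\mathcal B$-algebra structure twisted by $\gamma$. The cocycles $\gamma\beta\gamma^{-1}$ and $\beta$ of $Q$ agree on $Q_0$, so they are cohomologous. Hence $[\Lambda^\gamma]$ is isomorphic, over $\langle\Lambda\rangle$, to $[\Lambda]$ with its $Q$-action twisted by $\gamma$.

By Lemma 3.3(b), $h$ is induced by a map $\Lambda^\gamma\to\Lambda$. This map is an isomorphism by minimality, and its inverse $\phi$ satisfies $(\phi,f)\in\mathcal N$. Since $h$ is a map over $BG_{\mathbb Q}$, (2) and (R2) show that $(\phi,f)\tau$ is gauge equivalent to $\tau$. Thus $(\gamma,f)$ is in the image of $\mathcal G$. By Lemma 4.1(a), it is in the image of $\mathcal R$. ∎

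## 6. Arithmeticity

A *lattice map* is a homomorphism to a finite-dimensional rational vector space, with finite kernel and with image a full lattice. Let $Y\to Y'$ be a map of pointed connected spaces, and let $\Theta\le\pi_1Y'$. Call the map *$\Theta$-good* if:

1. it induces lattice maps on $\pi_i$ for $i\ge2$;
2. it has finite kernel on $\pi_1$;
3. every finitely generated subgroup of $\Theta$ has a finite-index subgroup contained in the image of $\pi_1Y$.

**Lemma 6.1.** *Consider a map of pointed fibrations from $S\to Y_1\to Y$ to $S'\to Y_1'\to Y'$, with $Y\to Y'$ $\Theta$-good. Suppose that $\pi_0S\to\pi_0S'$ has finite fibres and that $\pi_iS\to\pi_iS'$ is a lattice map for $i\ge1$. Then $Y_1\to Y_1'$, restricted to base components, is good for the preimage of $\Theta$.*

*Proof.* The long exact sequences give condition 1. They also give an extension
$$1\to K\to\pi_1Y_1\to(\pi_1Y)_s\to1,$$
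and its primed analogue. Here $K=\mathrm{coker}(\pi_2Y\to\pi_1S)$, and the subscript denotes the stabilizer of the base component $s\in\pi_0S$. The map $K\to K'$ is a lattice map. This gives condition 2.

Let $\Delta$ be the image of $\pi_1Y_1$, and let $H\le\pi_1Y_1'$ be finitely generated with image in $\Theta$. The preimage of $(\pi_1Y')_{s'}$ in $\pi_1Y$ permutes the finite fibre over $s'$. So it contains $(\pi_1Y)_s$ with finite index. After passing to a finite-index subgroup, we may therefore assume $H\subset K'\Delta$.

Let $K_0\subset K'\cap\Delta$ be the image of $K$. It is a $\Delta$-invariant lattice. The group $K'\Delta$ is the increasing union of the subgroups $(\frac1{k!}K_0)\Delta$, and each of these contains $\Delta$ with finite index. One of them contains $H$. This gives condition 3. ∎

**Proposition 6.2.** *The map $\mathcal F\to\mathcal F_{\mathbb Q}$ induces lattice maps on higher homotopy groups. On $\pi_1$ it has finite kernel, and its image $\Delta$ is arithmetic in $\mathbf H$.*

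*Proof.* Put $Y_j=B\mathrm{aut}_{BQ}(X_j)$, and let $Y_j'$ be its analogue for $[\Lambda_j]/\!\!/Q$. Let $\Theta_j\le\pi_1Y_j'$ be the stabilizer of the lattices $A_i\subset W_i$ with $i\le j$. We show by induction that $Y_j\to Y_j'$ is $\Theta_j$-good. Both spaces are contractible for $j=0$. As the tower is functorial, $Y_j$ classifies copies of $X_{j-1}$ over $BQ$ equipped with a fibration equivalent to $X_j\to X_{j-1}$.

Suppose $A_j$ is finite. Then $Y_j$ is a component of a fibration over $Y_{j-1}$ with fibre
$$S=\mathrm{map}\big(X_{j-1},B\mathrm{aut}\,K(A_j,n_j)\big).$$
This fibre has finitely many components and finite homotopy groups, since $X_{j-1}$ has finite skeleta. Apply Lemma 6.1 with $S'$ a point.

Suppose $A_j$ is a lattice. The map $\pi_1X_{j-1}\to Q$ is onto, so the automorphism group of the local system $A_j$ is $\mathrm{Aut}_Q(A_j)$. Hence $Y_j$ is a component of a fibration over $Y_{j-1}\times B\mathrm{Aut}_Q(A_j)$. Its fibre is the space $S$ of $k$-invariants, with
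$$\pi_iS=H^{n_j+1-i}(X_{j-1};A_j).$$
The same holds for $Y_j'$, with $W_j$ in place of $A_j$. The map of bases is good for $\Theta_{j-1}\times\mathrm{Aut}_Q(A_j)$, and the coefficient maps on cohomology are lattice maps. So Lemma 6.1 applies.

Since $X$ is finite-dimensional, each homotopy group of the tower $Y_j$ stabilizes to that of $B\mathrm{aut}_{BQ}(X)$. The same holds rationally, because maps from $X$ and from $X_{\mathbb Q}$ into fibrewise local spaces agree. Fix $J$ beyond which both fundamental groups are stable, and such that $n_j\le m$ implies $j\le J$. Then $B\mathrm{aut}_{BQ}(X)\to B\mathrm{aut}_{BQ}(X_{\mathbb Q})$ is $\Theta_J$-good.

Next refine the Postnikov tower of $BG\to BF$ so that its fibres are spaces $K(A,n)$, with $A$ a finitely generated $F$-module. Lift $X\to BF$ through this tower one stage at a time. Each space of lifts has homotopy groups $H^{n-i}(X;A)$, and its rational counterpart has $H^{n-i}(X;A\otimes\mathbb Q)$. Again Lemma 6.1 applies and the homotopy groups stabilize. So $\mathcal F\to\mathcal F_{\mathbb Q}$ is good for the subgroup of $\mathbf H(\mathbb Q)$ that stabilizes the lattice in $W=\bigoplus_{j\le J}W_j$.

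The same induction shows that the kernel of $\pi_1\mathcal F\to GL(W)$ is a finite iterated extension of finite groups and finitely generated abelian groups. All its subgroups are therefore finitely generated.

It remains to prove arithmeticity. By (∗) and density of rational points, the action on $W$ comes from an algebraic representation $\rho$ of $\mathbf H^0$. Its kernel $\mathbf K$ is unipotent, because an element of $\mathbf S$ that acts trivially on $W$ is unipotent on $V^{\le m}$.

Choose an arithmetic subgroup $\Delta'$ of $\mathbf H^0$ that preserves the lattice. It is finitely generated. By goodness we may shrink it so that $\Delta'\le\Delta^0:=\Delta\cap\mathbf H^0$. The group $\rho(\Delta^0)$ preserves a lattice and contains the arithmetic subgroup $\rho(\Delta')$ of $\rho(\mathbf H^0)$, so it contains it with finite index. The group $\Delta^0\cap\mathbf K$ is finitely generated and contains the arithmetic group $\Delta'\cap\mathbf K$. By (R4), this index is also finite. Hence $[\Delta:\Delta']<\infty$. ∎

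## 7. Proofs of Theorem A and Corollary C

Let $\Gamma$ be the image of $\pi_1\mathcal M$ in $\mathcal R/Q$, and let $\tilde\Gamma\le\mathcal R$ be its preimage.

Compare the long exact sequences of $\mathcal M$ and $\mathcal M_{\mathbb Q}$ over $\mathcal D$. By Theorem 5.2, $\pi_2\mathcal D$ injects into $\pi_1\mathcal F_{\mathbb Q}$, and hence into $\pi_1\mathcal F$. Also $\pi_i\mathcal D=0$ for $i\ge3$. So $\mathcal M$ and $\mathcal M_{\mathbb Q}$ have the same higher homotopy groups as $\mathcal F$ and $\mathcal F_{\mathbb Q}$, and
$$\pi_1\mathcal F\cong\pi_1\mathcal M\times_{\pi_1\mathcal M_{\mathbb Q}}\pi_1\mathcal F_{\mathbb Q}.\tag{6}$$
Indeed, both sides of (6) are extensions of $\ker(\pi_1\mathcal M\to\pi_1\mathcal D)$ by $\pi_2\mathcal D$.

**Part 1.** By (6), $\tilde\Gamma\cap L$ is the image of $\Delta$ in $L$. It is therefore arithmetic in $\mathbf L$. By Lemma 4.1(b), $Q(\tilde\Gamma\cap L)$ has finite index in $\tilde\Gamma$, and $\mathbf L$ maps onto a finite-index subgroup of $\mathbf R/T$. So the image of $\Gamma$ in $\mathbf R/T$ is arithmetic.

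The kernel is $(\tilde\Gamma\cap T)/Q$. It is virtually a quotient of an arithmetic subgroup of $\mathbf L\cap T$, hence finitely generated and virtually abelian. It is trivial when $T=Q$.

**Part 2.** By Theorem 5.2, the map $\mathcal M\to\mathcal M_{\mathbb Q}$ lifts to the covering $\mathsf B=\langle C^*\mathfrak g\rangle/\!\!/\Gamma$. Let $\mathcal M_u\to\langle C^*\mathfrak g\rangle$ be the map of fibres over $B\Gamma$. By (6), $\pi_1\mathcal M_u$ is the preimage of $\bar U$ in $\pi_1\mathcal F$. Proposition 6.2 now gives the assertions on homotopy groups.

Thus the map of universal covers is a rational equivalence. The map on $\pi_1$ is a quotient by a finite group followed by a Malcev completion, so it is a homology isomorphism for nilpotent rational coefficients. The target $\langle C^*\mathfrak g\rangle$ is nilpotent. By the Serre spectral sequence, $\mathcal M_u\to\langle C^*\mathfrak g\rangle$ is a homology isomorphism for every nilpotent rational local system on the target.

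**Parts 3 and 4.** Put $\mathsf E=[M]/\!\!/\tilde\Gamma$. By Theorem 5.2, diagram (1) maps to the diagram $BG_{\mathbb Q}\leftarrow\mathsf E\to\mathsf B$. On fibres this map is $X\to X_{\mathbb Q}$. The group $\bar U$ acts nilpotently on $H^*(X_{\mathbb Q};\mathbb Q)=H^*(\Lambda^T)$. By the previous paragraph, $E\to\mathsf E$ is a rational homology equivalence on the fibres over $B\Gamma$. So all three maps between the two diagrams are rational homology equivalences.

Let $D$ be a non-negatively graded complex of representations of $\mathbf R/T$, with cohomology of finite type. By semisimplicity, there is an equivariant chain homotopy equivalence $H(D)\to D$ inducing the identity. It is unique up to equivariant chain homotopy. It gives an isomorphism
$$H^*(\Gamma;H(D))\cong H^*\big(\Omega(\Gamma;D)\big).\tag{7}$$
By uniqueness, (7) is natural in $D$ and compatible with tensor products. So it is multiplicative when $D$ is a cdga.

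If $D\to\Omega(Y)$ is an equivariant quasi-isomorphism for a $\Gamma$-space $Y$, then $\Omega(\Gamma;D)\to\Omega(Y/\!\!/\Gamma)$ is a quasi-isomorphism. Indeed, we may replace $D$ by $H(D)$, and then both sides compute the hypercohomology of $\Gamma$.

Apply this to $C^*\mathfrak g\to\Omega\langle C^*\mathfrak g\rangle$ and to
$$C^*(\mathfrak g;\Lambda^T)=M^T\to\Omega\big(([M]\times E\tilde\Gamma)/Q\big).$$
These are quasi-isomorphisms by Lemmas 4.2 and 3.3(a). Together with $(C^*\Pi)^F\to\Omega(BG_{\mathbb Q})$, we obtain a commuting quasi-isomorphism from the diagram in Part 3 to the forms on $BG_{\mathbb Q}\leftarrow\mathsf E\to\mathsf B$. This proves Part 3.

Part 4 follows from (7), since $\chi$ sends $(C^*\Pi)^F$ to $\mathbf R$-invariant cochains. ∎

The proof of Parts 3 and 4 applies equally to any subgroup of $\Gamma$ and the corresponding covering of $B\mathrm{aut}(\xi)$.

**Proof of Corollary C.** By Theorem 5.2 and Lemma 4.1(b), the image of $\pi_1\mathcal M$ in $\pi_1\mathcal D$ is finite. So a finite-index subgroup of $\pi_1\mathcal M$ maps with finite kernel onto $\Delta/C$, where $C=\pi_2\mathcal D$.

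The torus $T'=(T\cap\mathbf L)^0$ is central in $\mathbf H$. Choose a connected normal subgroup $\mathbf L'\le\mathbf L^0$ such that $T'\times\mathbf L'\to\mathbf L^0$ is an isogeny. Then $\Delta$ has a finite-index subgroup $\Delta_1\times\Delta_2$, where $\Delta_1\le T'(\mathbb Q)$ and $\Delta_2\le(\bar{\mathbf U}\rtimes\mathbf L')(\mathbb Q)$ are torsion-free and arithmetic.

By Theorem 5.2, $C\cap\Delta_2$ embeds in the finite group $T\cap\mathbf L'$, so it is trivial. In the free abelian group $\Delta_1$, choose a complement $\mathbb Z^k$, up to finite index, to the projection of $C\cap(\Delta_1\times\Delta_2)$. Then the arithmetic group $\mathbb Z^k\times\Delta_2$ embeds in $\Delta/C$ with finite index. ∎

## 8. Fibre integration and the proof of Corollary B

Let $\Lambda'\subset\Lambda^T$ consist of the elements of degree $<n$ and the cocycles of degree $n$. It is a quasi-isomorphic dg $\mathfrak g$-submodule. The orientation gives a map $\Lambda'\to H^n(\Lambda^T)=\mathbb Q$ of degree $-n$. This is a map of $\mathfrak g$-modules to the trivial module, because $\mathfrak u$ acts nilpotently on the line $H^n$. Define $\int$ by the zigzag
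$$C^*(\mathfrak g;\Lambda^T)\xleftarrow{\ \simeq\ }C^*(\mathfrak g;\Lambda')\longrightarrow C^{*-n}\mathfrak g.\tag{8}$$
It is equivariant for the kernel $\mathbf R_+$ of the action of $\mathbf R$ on $H^n$, which is a reductive group. Since $\bar U$ acts trivially on $H^n$, the covering $B\mathrm{aut}_+(\xi)$ corresponds to $\Gamma_+=(\tilde\Gamma\cap\mathbf R_+)/Q$.

We check that applying $\Omega(\Gamma_+;-)$ to (8) computes $p_!$. Consider the presheaf $\sigma\mapsto\Omega(\mathsf E_\sigma)$ on the simplices of $\mathsf B_+$, where $\mathsf E_\sigma$ is the pullback of the total space to $\sigma$. Its cohomology lies in degrees $\le n$. So there is a unique map in the derived category from this presheaf to $\mathbb Q[-n]$ that induces the orientation on $H^n$. By definition, $p_!$ is the induced map on hypercohomology.

Work equivariantly on $\langle C^*\mathfrak g\rangle\times E\Gamma_+$. Over a $k$-simplex with Maurer–Cartan element $(\alpha',\alpha'')$ there are natural maps
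$$\Omega(\mathsf E_\sigma)\longleftarrow(\Omega_k\otimes\Lambda',\,d+\alpha')\longrightarrow\Omega_k[-n].$$
The left map is a quasi-isomorphism: by (R2) this can be checked at a vertex, where it is Lemma 3.3(a). The right map induces the orientation. So this zigzag represents the unique map above. The zigzag (8) maps compatibly to its global sections, which proves the claim.

Now use naturality of (7) for complexes of representations of $\mathbf R_+/T$. It identifies $p_!$ with $H^*(\Gamma_+;\int)$. Therefore
$$\kappa_c=\textstyle\int\chi(c)\in H^*_{CE}(\mathfrak g)^{\mathbf R_+}\subset H^0\big(\Gamma_+;H^*_{CE}(\mathfrak g)\big).$$
Since (7) is multiplicative, $R^*(\xi)$ is the subring of $H^*_{CE}(\mathfrak g)$ generated by these classes.

By semisimplicity, this subring is a direct summand of the $\mathbf R_+$-representation $H^*_{CE}(\mathfrak g)$, with trivial action. So $H^*(\Gamma_+;\mathbb Q)\otimes R^*(\xi)$ is a direct summand of $H^*(\Gamma_+;H^*_{CE}(\mathfrak g))$. This proves injectivity of the product map.

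Finally, let $X$ be simply connected and $G$ connected. Then the same data $(\Lambda,\Pi,\tau)$ serve for any two rationally equivalent classifying maps. A change of fundamental class only rescales the generators $\int\chi(c)$. ∎
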